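# A short proof of the functional central limit theorem for quantile coherency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baruník and Kley showed that the rank-based estimator of quantile coherency converges, as a process in the two quantile levels, to a Gaussian limit. We give a short proof that uses only textbook facts about cumulants and weak convergence. One crude cumulant bound, obtained by summing along a spanning tree, gives both asymptotic normality and tightness. We also show that the linearised bias term in the published statement is incorrect for some slowly decreasing bandwidths. We give a centring that is valid under the original hypotheses, and we prove the published statement in every case in which it is true.

## 1. The theorem

Let $(X_t)_{t\in\mathbb Z}$ be an $\mathbb R^d$-valued process with marginal distribution functions $F_j$ and quantile functions $q_j$. The hypotheses are those of Baruník and Kley [1].

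* **(A1)** The process is strictly stationary, each $F_j$ is continuous, and the strong mixing coefficients satisfy $\alpha(\ell)\le K\rho^\ell$ for some $K<\infty$ and $\rho\in(0,1)$.
* **(A2)** The kernel $W$ is real, even, of bounded variation and zero outside $[-\pi,\pi]$, with $\int W=1$.
* **(A3)** The bandwidth $b=b_n>0$ satisfies $b=o(n^{-1/(2k+1)})$ and $bn^{1-\kappa}\to\infty$ for some $k\in\mathbb N$ and $\kappa>0$.

Put $m=nb$, $\lambda_s=2\pi s/n$ and $W_n(u)=b^{-1}\sum_{\ell\in\mathbb Z}W((u+2\pi\ell)/b)$. Let $\hat F_j$ be the empirical distribution function of $X_{0,j},\dots,X_{n-1,j}$. The quantile cross-spectrum, its estimator and its bias term are

$$f^{j_1j_2}(\omega;\tau_1,\tau_2)=\frac1{2\pi}\sum_{\ell\in\mathbb Z}\operatorname{Cov}\big(1\{X_{\ell,j_1}\le q_{j_1}(\tau_1)\},\,1\{X_{0,j_2}\le q_{j_2}(\tau_2)\}\big)e^{-\mathrm i\ell\omega},$$

$$\hat G^{j_1j_2}(\omega;\tau_1,\tau_2)=\frac1{n^2}\sum_{s=1}^{n-1}W_n(\omega-\lambda_s)\,d^{j_1}(\lambda_s;\tau_1)\,d^{j_2}(-\lambda_s;\tau_2),$$

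$$B=\sum_{\ell=2}^k\frac{b^\ell}{\ell!}\Big(\int v^\ell W(v)\,dv\Big)\,\partial_\omega^\ell f,$$

where $d^j(\lambda;\tau)=\sum_{t=0}^{n-1}1\{\hat F_j(X_{t,j})\le\tau\}e^{-\mathrm it\lambda}$.

For fixed $\omega$ these are bounded $\mathbb C^{d\times d}$-valued functions of $(\tau_1,\tau_2)$. We write $\|\cdot\|$ for the supremum norm and $\Rightarrow$ for weak convergence in this norm, in the sense of Hoffmann-Jørgensen. Covariances of complex variables are conjugate-linear in the second argument.

**Theorem 1.** *Under (A1)–(A3), jointly for any finitely many frequencies $\omega$,*

$$\sqrt m\,(\hat G-f-B)(\omega;\cdot,\cdot)\Rightarrow\mathbb H(\omega;\cdot,\cdot)\quad\text{on }[0,1]^2.$$

*Here $\mathbb H$ is a centred Gaussian process with paths continuous in the quantile levels, and*

$$\begin{aligned}&\operatorname{Cov}\big(\mathbb H^{j_1j_2}(\omega;u,v),\,\mathbb H^{j_3j_4}(\omega';u',v')\big)\\&\quad=2\pi\int W^2\cdot\Big[f^{j_1j_3}(\omega;u,u')\,f^{j_2j_4}(-\omega;v,v')\,1\{\omega'\equiv\omega\}\\&\hspace{7.5em}+f^{j_1j_4}(\omega;u,v')\,f^{j_2j_3}(-\omega;v,u')\,1\{\omega'\equiv-\omega\}\Big],\end{aligned}\tag{1}$$

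*with congruences modulo $2\pi$. Moreover $\mathbb H(\omega)=\overline{\mathbb H(-\omega)}=\mathbb H(\omega+2\pi)$, and the processes $\mathbb H(\omega)$, $\omega\in[0,\pi]$, are independent.*

Now fix $\omega$. For a matrix function $T$, write $T_{12}$, $T_{11}$, $T_{22}$ for $T^{j_1j_2}(\tau_1,\tau_2)$, $T^{j_1j_1}(\tau_1,\tau_1)$, $T^{j_2j_2}(\tau_2,\tau_2)$. Define, entry by entry,

$$\Phi(T)=\frac{T_{12}}{\sqrt{T_{11}T_{22}}},\qquad \Lambda(T)=\frac1{\sqrt{f_{11}f_{22}}}\Big(T_{12}-\frac{f_{12}}{2f_{11}}T_{11}-\frac{f_{12}}{2f_{22}}T_{22}\Big).$$

Thus $\Lambda$ is the derivative of $\Phi$ at $f$. The quantile coherency is $\mathfrak R=\Phi(f)$ and its estimator is $\hat{\mathfrak R}=\Phi(\hat G)$. Where $\hat G_{11}$ or $\hat G_{22}$ is not positive, the estimator may be defined arbitrarily. The bias term and the limit process of [1] are $\mathfrak B=\Lambda(B)$ and $\mathbb L=\Lambda(\mathbb H)$.

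**Theorem 2.** *Assume (A1)–(A3), and let $\varepsilon\in(0,1/2)$ satisfy $\inf_{\tau\in[\varepsilon,1-\varepsilon]}f^{jj}(\omega;\tau,\tau)>0$ for all $j$. The following hold on $[\varepsilon,1-\varepsilon]^2$.*

*(a) $\sqrt m\,\big(\hat{\mathfrak R}-\Phi(f+B)\big)\Rightarrow\mathbb L$.*

*(b) The convergence*

$$\sqrt m\,(\hat{\mathfrak R}-\mathfrak R-\mathfrak B)\Rightarrow\mathbb L\tag{2}$$

*holds if and only if the deterministic function $e_n=\sqrt m\,\big(\Phi(f+B)-\mathfrak R-\mathfrak B\big)$ tends to zero uniformly. It suffices that $\|B\|=o(m^{-1/4})$. In particular, (2) holds whenever $nb^9\to0$, and hence whenever $k\le4$.*

*(c) There is an example with $k=5$ that satisfies all the hypotheses and in which (2) fails.*

The main theorem of [1, Section 4] asserts (2) for every $k$. Its proof uses $\|B\|=o(m^{-1/4})$, which does not follow from (A3) when $k\ge5$. By (c), a correction is unavoidable. Part (a) is the corrected statement, with no added hypothesis, and part (b) gives the published statement whenever it is true.

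If $W$ is a kernel of order $\nu$, then $\|B\|=O(b^\nu)$, so (2) holds when $nb^{4\nu+1}\to0$. This includes the mean-square optimal bandwidth $b\asymp n^{-1/(2\nu+1)}$.

## 2. Earlier proofs and what is new

Theorem 1 is due to Kley, Volgushev, Dette and Hallin [6] for $d=1$, and to Baruník and Kley [1] in general. The proof in [1] adapts that of [6] and refers to it for most details. Later work on triangular arrays [2] and integrated spectra [5] builds on the same lemmas. I know of no other proof.

That proof uses Brillinger's central limit theorem for smoothed periodograms, two bias lemmas and eight auxiliary lemmas. Its core is a frequency-domain bound on the cumulants of increments. At every order, this bound tracks the length of the interval between two quantile levels.

We keep the outer plan of [1, 6]: treat known marginals, substitute empirical quantiles, and apply the delta method. Three observations replace the technical core.

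1. **Only the variance needs to depend on the size of an increment.** The higher cumulants are polynomially small in $n$, whatever the increment. On a grid of polynomial mesh, this already gives Kolmogorov's moment condition. The same bound gives asymptotic normality. We therefore need no small-interval cumulant estimates, no restricted chaining in Orlicz norms and no external central limit theorem for periodograms.

2. **One observation has little influence.** In the time domain, the normalised estimator is a bilinear form whose absolute row sums are $O(m^{-1/2}\log n)$. This deterministic fact drives the cumulant bound and controls rounding to the grid. It replaces the maximal inequality for Fourier transforms, the local oscillation bound for the empirical process and the small-increment lemma.

3. **Ranks are an exact change of argument.** With half-open intervals, the rank estimator equals the known-marginal estimator evaluated at order statistics, even when there are ties.

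The counterexample and the criterion in Theorem 2 also appear to be new.

The individual tools are classical. Cumulants of quadratic forms were bounded through row sums by Rudzkis [9] and Neumann [8]. Summation along spanning trees is standard in the theory of dependency graphs; see Féray [4]. The second-moment computation follows Brillinger [3], and the chaining is Kolmogorov's.

### Textbook facts used

We use the method of moments, Slutsky's lemma, the continuous mapping theorem and the following facts.

**Cumulants** ([7]; [3, Section 2.3]). Joint cumulants are multilinear. Those of order at least two are unchanged by adding constants, and they vanish if the variables split into two independent groups. The moment $\mathbb E\,V_1\cdots V_p$ is the sum of $\prod_{S\in\mathcal P}\operatorname{cum}(V_i:i\in S)$ over all partitions $\mathcal P$ of $\{1,\dots,p\}$. Also,

$$\operatorname{cum}(V_1V_2,\dots,V_{2r-1}V_{2r})=\sum_{\mathcal P\text{ connected}}\ \prod_{S\in\mathcal P}\operatorname{cum}(V_i:i\in S).\tag{3}$$

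Here a partition of $\{1,\dots,2r\}$ is viewed as a multigraph. Its vertices are the blocks, and its $i$th edge joins the block containing $2i-1$ to the block containing $2i$.

**Weak convergence** ([10, Section 1.5]). Let $Z_n$ be bounded vector-valued processes on $[0,1]^2$ whose finite-dimensional distributions converge. Suppose that

$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb P\Big(\sup_{|x-y|\le\delta}|Z_n(x)-Z_n(y)|>\eta\Big)=0\quad\text{for every }\eta>0.\tag{4}$$

Then $Z_n$ converges weakly to a process with continuous paths. We use the maximum norm on $[0,1]^2$, and outer probability where needed.

## 3. Proof of Theorem 1

Let $c=\min\{\kappa,1/(2k+1)\}\le1/3$. For large $n$, (A3) gives

$$b\le n^{-c},\qquad m\ge n^c.$$

Constants $C$ and $O(\cdot)$ terms are uniform in $n$, in the frequencies and in all intervals or quantile levels. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

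### Step 1. Consequences of mixing

The variables $U_{t,j}=F_j(X_{t,j})$ are uniform on $(0,1)$. An *indicator series* is a sequence

$$g_t=1\{U_{t,j}\in I\}-|I|,$$

where $I\subset[0,1]$ is an interval. We write $|g|=|I|$.

For $r\ge2$ indicator series and $D=\max_it_i-\min_it_i$,

$$|\operatorname{cum}(g^1_{t_1},\dots,g^r_{t_r})|\le C_r\,\rho^{D/(r-1)}.\tag{5}$$

This is the usual largest-gap argument (cf. [6, Proposition 3.1]). The case $D=0$ is trivial. Otherwise, two consecutive times are at least $D/(r-1)$ apart. Drop the centring, and replace the group of indicators after this gap by an independent copy. The cumulant becomes zero. Each mixed moment is the probability of an intersection, so it changes by at most $K\rho^{D/(r-1)}$. The cumulant is a fixed polynomial in these moments, which proves (5).

In particular, *the left side of (5), summed over all times but one, is at most $C_r$.*

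Put $\gamma_{gh}(\ell)=\mathbb E\,g_\ell h_0$ and $f_{gh}(\lambda)=(2\pi)^{-1}\sum_\ell\gamma_{gh}(\ell)e^{-\mathrm i\ell\lambda}$. Then

$$|\gamma_{gh}(\ell)|\le\min\{|g|,\,|h|,\,C\rho^{|\ell|}\}.$$

Hence $f_{gh}$ and each of its derivatives are uniformly bounded. Since $\min(x,y)\le x^\theta y^{1-\theta}$, we also have

$$|f_{gh}(\lambda)|\le C_\theta\min(|g|,|h|)^\theta\qquad(0<\theta<1).\tag{6}$$

### Step 2. The bilinear form

For $s$ modulo $n$, define $w_s=w_s(\omega)=(2\pi/n)W_n(\omega-\lambda_s)$ if $s\not\equiv0$, and $w_0=0$. Apart from $w_0$, these are the values of $(2\pi/m)W$ at the points $(\lambda_s-\omega)/b$, where $s$ is chosen with $-\pi<\lambda_s-\omega\le\pi$. These points have spacing $2\pi/m$. So (A2) gives

$$\max_s|w_s|\le\frac Cm,\qquad\sum_s|w_s|\le C,\qquad\sum_s|w_s-w_{s-1}|\le\frac Cm.\tag{7}$$

The error of a Riemann sum is at most the mesh times the total variation of the integrand. Therefore

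$$m\sum_sw_s^2\to2\pi\int W^2,\qquad\sum_sw_sf_{gh}(\lambda_s)=\tilde f_{gh}+O(1/m),\tag{8}$$

where $\tilde f_{gh}=\int W(v)f_{gh}(\omega+bv)\,dv$.

Define

$$\xi_s(g)=\frac1{\sqrt{2\pi n}}\sum_{t=0}^{n-1}g_te^{-\mathrm it\lambda_s},\qquad Q(g,h)=\sum_sw_s\,\xi_s(g)\,\xi_{-s}(h),\qquad Z=\sqrt m\,(Q-\mathbb EQ).$$

We write $Z^\omega$ when the frequency matters. Since $w_{-s}(\omega)=w_s(-\omega)$, we have $\overline{Z^\omega}=Z^{-\omega}$. Since $w_0=0$, the form $Q$ is unchanged if $g$ and $h$ are replaced by the uncentred indicators.

In the time domain,

$$\sqrt m\,Q(g,h)=\sum_{t,t'=0}^{n-1}a_{t-t'}\,g_th_{t'},\qquad a_\ell=\frac{\sqrt m}{2\pi n}\sum_sw_se^{-\mathrm i\ell\lambda_s}.$$

The sequence $a_\ell$ has period $n$ and satisfies

$$\max_\ell|a_\ell|\le\frac{C\sqrt m}n,\qquad\sum_{\ell\bmod n}|a_\ell|\le A:=\frac{C\log n}{\sqrt m}.\tag{9}$$

The first bound is immediate from (7). For the second, summation by parts gives

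$$|1-e^{-\mathrm i\lambda_\ell}|\,|a_\ell|\le\frac{\sqrt m}{2\pi n}\sum_s|w_s-w_{s-1}|\le\frac C{n\sqrt m}.$$

For $1\le|\ell|\le n/2$ we have $|1-e^{-\mathrm i\lambda_\ell}|\ge4|\ell|/n$, so $|a_\ell|\le C/(\sqrt m\,|\ell|)$. Also $|a_0|\le C/\sqrt m$. Summing over $\ell$ proves (9).

### Step 3. Cumulants and finite-dimensional convergence

**Lemma 3.** *We have $\mathbb EQ(g,h)=\tilde f_{gh}+O(1/m)$ and*

$$\|Z(g,h)\|_2^2\le C\big(\min(|g|,|h|)^{1/2}+b\big).\tag{10}$$

*Moreover, $\operatorname{Cov}(Z^\omega(g,h),Z^{\omega'}(g',h'))$ converges to*

$$2\pi\int W^2\cdot\big[f_{gg'}(\omega)f_{hh'}(-\omega)1\{\omega'\equiv\omega\}+f_{gh'}(\omega)f_{hg'}(-\omega)1\{\omega'\equiv-\omega\}\big].$$

*Proof.* We have

$$\mathbb E\,\xi_s(g)\xi_{-s'}(h)=\frac1{2\pi n}\sum_{\ell\in\mathbb Z}\gamma_{gh}(\ell)e^{-\mathrm i\ell\lambda_s}\sum_{t:\ 0\le t,\,t+\ell<n}e^{-\mathrm it(\lambda_s-\lambda_{s'})}.$$

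The inner sum differs from $n1\{s\equiv s'\}$ by at most $|\ell|$. So the expression equals $f_{gh}(\lambda_s)1\{s\equiv s'\}+O(1/n)$. With (7) and (8), this gives the mean.

By (5), every fourth cumulant of the $\xi$'s is $O(1/n)$. Apply (3) with $r=2$, and write $w'_s=w_s(\omega')$. The covariance equals

$$m\sum_sw_s\big[w'_s\,f_{gg'}(\lambda_s)f_{hh'}(-\lambda_s)+w'_{-s}\,f_{gh'}(\lambda_s)f_{hg'}(-\lambda_s)\big]+O(m/n).$$

Now (10) follows from (6) and (7).

The sequence $w'_s$ equals $w_s$ if $\omega'\equiv\omega$. Otherwise the two have disjoint supports for large $n$. The same holds for $w'_{-s}$ with $-\omega'$ in place of $\omega'$. On the support of $w$ we have $\lambda_s=\omega+O(b)$ modulo $2\pi$, so (8) gives the limit. ∎

**Lemma 4.** *Let $r\ge3$ and $Z_i=Z^{\omega_i}(g^{2i-1},g^{2i})$, with arbitrary frequencies and indicator series. Then*

$$|\operatorname{cum}(Z_1,\dots,Z_r)|\le C_r\sqrt m\,A^{r-1}\le C_r'\,m^{-r/7}.$$

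*Proof.* Let $a^{(i)}$ be the coefficient sequence for $\omega_i$. By (3), it suffices to bound, for each connected partition $\mathcal P$,

$$\sum_{t_1,\dots,t_{2r}=0}^{n-1}\ \prod_{i=1}^r\big|a^{(i)}_{t_{2i-1}-t_{2i}}\big|\ \prod_{S\in\mathcal P}\big|\operatorname{cum}(g^l_{t_l}:l\in S)\big|.$$

The series are centred, so we may assume that no block is a singleton. The multigraph then has $r$ edges and at most $r$ vertices. Choose a spanning tree; it omits at least one edge. By (9), we may bound the factor of one omitted edge by $C\sqrt m/n$, and that of every other omitted edge by $A$.

Now remove the leaves of the tree one at a time. Of the times in a leaf block, exactly one occurs in a remaining edge factor. Summing over the other times of the block costs at most $C_r$, by (5). Summing over that one time then costs at most $A$, by (9). The last block costs at most $C_rn$.

The total is at most $C_r\,n\cdot(\sqrt m/n)\cdot A^{r-1}$, which is the first bound. It is of order $m^{1-r/2}(\log n)^{r-1}$. The second bound follows because $1-r/2\le-r/6$ and $m\ge n^c$. ∎

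The family of all the $Z$'s is closed under conjugation. Lemmas 3 and 4 and the method of moments therefore show that any finitely many of them converge jointly to a centred Gaussian vector, with the covariances of Lemma 3.

### Step 4. Equicontinuity

Let $p$ be even, and expand $\mathbb E|Z(g,h)|^p$ in cumulants. Singletons contribute zero. A block of size two contributes at most $\|Z(g,h)\|_2^2$, and a block of size $r\ge3$ at most $C_rm^{-r/7}$. With (10), this gives

$$\|Z(g,h)\|_p\le C_p\big(\|Z(g,h)\|_2+m^{-1/7}\big)\le C_p\big(\min(|g|,|h|)^{1/4}+n^{-c/7}\big).\tag{11}$$

Fix $\omega,j_1,j_2$. For $x=(u,v)\in[0,1]^2$, let $Q(x)$, $Z(x)$ and $\tilde f(x)$ correspond to

$$g_t=1\{U_{t,j_1}<u\}-u,\qquad h_t=1\{U_{t,j_2}<v\}-v.$$

For these series $f_{gh}(\lambda)=f^{j_1j_2}(\lambda;u,v)$, because the events $\{U_{t,j}<u\}$ and $\{X_{t,j}\le q_j(u)\}$ differ by a null set.

Let $\mathcal D_i$ be the grid of mesh $2^{-i}$ in $[0,1]^2$, and let $[x]_i$ be $x$ rounded down to it. Choose $J$ with $n^3\le2^J<2n^3$.

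*On the grid.* By bilinearity, $Z(x)-Z(y)$ is a sum of two terms $\pm Z(g,h)$ with $\min(|g|,|h|)\le|x-y|$. Distinct points of $\mathcal D_J$ satisfy $n^{-3}\le2|x-y|$. So (11) gives

$$\|Z(x)-Z(y)\|_p\le C_p|x-y|^\beta\qquad(x,y\in\mathcal D_J),$$

where $\beta=c/21$ does not depend on $p$. Fix an even $p\ge4/\beta$.

For $i\le J$, let $M_i$ be the maximum of $|Z(x)-Z(y)|$ over $x,y\in\mathcal D_i$ with $|x-y|\le2^{-i}$. There are $O(4^i)$ such pairs, so

$$\|M_i\|_p\le C\,4^{i/p}\,2^{-i\beta}\le C\,2^{-i\beta/2}.$$

Let $l\le J$ and $|x-y|\le2^{-l}$. Follow the chain $[x]_J,\dots,[x]_l,[y]_l,\dots,[y]_J$ to get $|Z([x]_J)-Z([y]_J)|\le2\sum_{i=l}^JM_i$. Hence

$$\mathbb E\sup_{|x-y|\le2^{-l}}|Z([x]_J)-Z([y]_J)|\le C\,2^{-l\beta/2}.\tag{12}$$

*Rounding to the grid.* Divide $[0,1)$ into $2^J$ equal half-open cells, and put $N=\lceil n^{c/4}\rceil$. Consider the event that, for some $j$, two sample values $U_{t,j}$ and $U_{t',j}$ with $|t-t'|\ge N$ lie in the same cell. By (5) with $r=2$, its probability is at most

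$$d\,n^2\,2^J\big(2^{-2J}+C\rho^N\big)\to0.$$

Outside this event, each cell contains at most $N$ observations from each coordinate. Replacing $x$ by $[x]_J$ then changes at most $2N$ of the uncentred indicators. By (9), each change moves $\sqrt m\,Q$ by at most $A$.

For each $x$, the expected number of changed indicators is at most $2n2^{-J}\le2$. So $\sqrt m\,\mathbb EQ$ moves by at most $2A$. Thus, with probability tending to one,

$$\sup_x|Z(x)-Z([x]_J)|\le(2N+2)A=O(n^{-c/4}\log n).\tag{13}$$

Together, (12) and (13) prove (4).

With Step 3, this shows that the processes $Z$ converge weakly, jointly over all entries and finitely many frequencies. The limit $\mathbb H$ is centred and Gaussian, with continuous paths and covariance (1).

Its symmetry and periodicity are inherited from $Z^\omega$. For distinct $\omega,\omega'\in[0,\pi]$, formula (1) shows that $\mathbb H(\omega)$ is uncorrelated with both $\mathbb H(\omega')$ and its conjugate $\mathbb H(-\omega')$. Joint Gaussianity gives the asserted independence.

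### Step 5. Ranks

Almost surely, $U_{t,j}<1$ and $X_{t,j}=q_j(U_{t,j})$ for all $t$ and $j$. In particular, the $X$'s and the $U$'s have the same ranks.

Let $U_{(1),j}\le\dots\le U_{(n),j}$ be the order statistics, and put $U_{(n+1),j}=1$. Define $\hat u_j(\tau)=U_{(\lfloor n\tau\rfloor+1),j}$. With or without ties,

$$\hat F_j(X_{t,j})\le\tau\iff\#\{t':U_{t',j}\le U_{t,j}\}\le\lfloor n\tau\rfloor\iff U_{t,j}<\hat u_j(\tau).$$

Therefore, for all $x=(\tau_1,\tau_2)$ simultaneously,

$$\hat G^{j_1j_2}(\omega;x)=Q(\hat x),\qquad\hat x=\big(\hat u_{j_1}(\tau_1),\hat u_{j_2}(\tau_2)\big).\tag{14}$$

Let $\Delta=\max_j\sup_{u\in[0,1]}|n^{-1}\#\{t:U_{t,j}<u\}-u|$. Evaluating at $U_{(i),j}$ and just to its right gives

$$i/n-\Delta\le U_{(i),j}\le(i-1)/n+\Delta\qquad(1\le i\le n).$$

Since also $\hat u_j(1)=1$, it follows that $\sup_x|\hat x-x|\le\Delta$.

A crude bound on $\Delta$ is enough. By (5), every cumulant of $n^{-1/2}\sum_{t=0}^{n-1}g_t$ is bounded, and hence so is every moment. By monotonicity, restricting $u$ to multiples of $1/n$ changes $\Delta$ by at most $1/n$. Thus $\|\Delta\|_p\le C_pn^{1/p-1/2}$ for every even $p$.

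Take $\theta=1-c/2$ and $p>4/c$. Since $m\le n^{1-c}$,

$$\sqrt m\,\Delta^\theta=O_{\mathbb P}\big(n^{-c/4+1/p}\big)=o_{\mathbb P}(1).\tag{15}$$

By Lemma 3, $\sqrt m\,(Q(y)-\tilde f(y))=Z(y)+O(m^{-1/2})$, with a deterministic error that is uniform in $y$. Substituting $y=\hat x$ and using (14), we obtain

$$\sqrt m\,\big(\hat G(x)-\tilde f(x)\big)-Z(x)=\big[Z(\hat x)-Z(x)\big]+\sqrt m\,\big[\tilde f(\hat x)-\tilde f(x)\big]+O(m^{-1/2}).$$

The first term on the right is uniformly $o_{\mathbb P}(1)$, by (4) and $\Delta=o_{\mathbb P}(1)$. By bilinearity and (6), the second is at most $C\sqrt m\,\Delta^\theta$ in modulus. It is therefore uniformly $o_{\mathbb P}(1)$, by (15).

Finally, Taylor's formula and $\int vW(v)\,dv=0$ give $\tilde f=f+B+O(b^{k+1})$ uniformly. By (A3), $\sqrt m\,b^{k+1}\to0$. Hence

$$\big\|\sqrt m\,(\hat G-f-B)-Z\big\|=o_{\mathbb P}(1),$$

and Theorem 1 follows from Step 4. ∎

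*Remark.* Mixing was used only through the exponential decay in (5). The proof therefore also covers the cumulant condition (C) assumed in [6].

## 4. Proof of Theorem 2

All norms are now taken over $[\varepsilon,1-\varepsilon]^2$. The triples $(f_{12},f_{11},f_{22})$ lie in a compact subset of $\mathbb C\times(0,\infty)^2$. The map $(x,y,z)\mapsto x/\sqrt{yz}$ has bounded second derivatives on a neighbourhood of that set. So, for sufficiently small $T$ and $T'$ whose $11$ and $22$ components are real,

$$\|\Phi(f+T)-\Phi(f+T')-\Lambda(T-T')\|\le C\big(\|T\|+\|T'\|\big)\|T-T'\|.\tag{16}$$

These components are real for $\hat G$, $f$ and $B$.

**Proof of (a).** We have $\|B\|=O(b^2)$, and Theorem 1 gives $\|\hat G-f-B\|=O_{\mathbb P}(m^{-1/2})$. With probability tending to one, (16) therefore applies to $T=\hat G-f$ and $T'=B$. It yields

$$\sqrt m\,\big(\hat{\mathfrak R}-\Phi(f+B)\big)=\Lambda\big(\sqrt m\,(\hat G-f-B)\big)+o_{\mathbb P}(1)$$

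uniformly. Since $\Lambda$ is a bounded linear map, the right side converges weakly to $\Lambda(\mathbb H)=\mathbb L$.

**Proof of (b).** Let $Y_n$ be the process in (a). The process in (2) is $Y_n+e_n$, so $\|e_n\|\to0$ implies (2).

Taking $T=B$ and $T'=0$ in (16) gives

$$\|e_n\|\le C\sqrt m\,\|B\|^2\le C\sqrt{nb^9}.$$

This proves the stated sufficient conditions, since (A3) with $k\le4$ implies $nb^9\to0$.

Conversely, suppose that (2) holds but $\|e_n\|\not\to0$. Along a subsequence and in one fixed matrix entry, there are points $x_n\to x$ with $|e_n(x_n)|$ bounded away from zero. By (6), $f$ is continuous in the quantile levels, so $\mathbb L$ has continuous paths. Hence both $Y_n(x_n)$ and $Y_n(x_n)+e_n(x_n)$ converge in law to $\mathbb L(x)$.

It follows that $e_n(x_n)$ is bounded. Any limit point $z$ is such that $\mathbb L(x)+z$ has the same law as $\mathbb L(x)$. This forces $z=0$, a contradiction.

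**Proof of (c).** Let $V_t$ be independent and uniform on $(0,1)$, and put

$$X_t=\big(V_t,\ \max(V_t,V_{t-1})\big).$$

This process is stationary and $1$-dependent, with continuous marginals. Take

$$W=\frac1{2\pi}1_{[-\pi,\pi]},\qquad b=n^{-1/10},\qquad k=5,\qquad\kappa=\frac12,\qquad\omega=0,\qquad\varepsilon=\frac14.$$

Then (A1)–(A3) hold. At the levels $(\tau_1,\tau_2)=(q,q^2)$, the two indicators are $1\{V_t\le q\}$ and $1\{V_t\le q\}1\{V_{t-1}\le q\}$. Computing their covariances gives

$$\begin{aligned}2\pi f_{11}(\lambda)&=q(1-q),\\ 2\pi f_{12}(\lambda)&=q^2(1-q)(1+e^{\mathrm i\lambda}),\\ 2\pi f_{22}(\lambda)&=q^2(1-q)(1+q+2q\cos\lambda).\end{aligned}$$

The two auto-spectra are continuous and positive for $0<q<1$, so the positivity hypothesis holds.

Now take $q=1/2$ and put $\delta=\pi^2b^2/6-\pi^4b^4/120$. At $\omega=0$,

$$\mathfrak R=\frac2{\sqrt5},\qquad B_{11}=0,\qquad B_{12}=-\frac\delta2f_{12},\qquad B_{22}=-\frac{2\delta}5f_{22}.$$

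The $(1,2)$ entry of $e_n$ at $(1/2,1/4)$ is therefore

$$\sqrt m\,\frac2{\sqrt5}\left[\frac{1-\delta/2}{\sqrt{1-2\delta/5}}-1+\frac{3\delta}{10}\right]=-\frac2{25\sqrt5}\,\sqrt m\,\delta^2\,\big(1+O(\delta)\big).$$

Since $\sqrt m\,\delta^2\asymp n^{9/20-8/20}=n^{1/20}$, this tends to $-\infty$. By (a), the process in (2) is not even bounded in probability at this point. ∎

## References

1. J. Baruník and T. Kley, Quantile coherency: a general measure for dependence between cyclical economic variables. *Econometrics Journal* 22 (2019), 131–152, with online supplement. arXiv:1510.06946.
2. S. Birr, T. Kley and S. Volgushev, Model assessment for time series dynamics using copula spectral densities: a graphical tool. *Journal of Multivariate Analysis* 172 (2019). arXiv:1804.01440.
3. D. R. Brillinger, *Time Series: Data Analysis and Theory*. Holt, Rinehart and Winston, 1975.
4. V. Féray, Weighted dependency graphs. *Electronic Journal of Probability* 23 (2018). arXiv:1605.03836.
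5. Y. Goto, T. Kley, R. Van Hecke, S. Volgushev, H. Dette and M. Hallin, The integrated copula spectrum. *Annals of Statistics* 50 (2022). arXiv:2112.07077.
6. T. Kley, S. Volgushev, H. Dette and M. Hallin, Quantile spectral processes: asymptotic analysis and inference. *Bernoulli* 22 (2016), 1770–1807. arXiv:1401.8104.
7. V. P. Leonov and A. N. Shiryaev, On a method of calculation of semi-invariants. *Theory of Probability and Its Applications* 4 (1959), 319–329.
8. M. H. Neumann, Spectral density estimation via nonlinear wavelet methods for stationary non-Gaussian time series. *Journal of Time Series Analysis* 17 (1996), 601–633.
9. R. Rudzkis, Large deviations for estimates of spectrum of stationary series. *Lithuanian Mathematical Journal* 18 (1978), 214–226.
10. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.
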